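\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigadd}[bigthm]{Addendum}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem*{out}{Outline}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Multi-relative intersections via paths]
{Multi-relative intersection problems via spaces of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klein and Williams on moving a map
$P\to N$ away from several disjoint submanifolds $Q_1,\dots,Q_j\subset N$ at once.
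Two dimension counts in the space of paths of $N$ take the place of the Taylor
tower of the identity functor and the computation of its layers.
The argument covers the whole range of the theorem, codimension two included.
It also exhibits the obstruction, for every $j$, as the bordism class of a
manifold of collinear intersection points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Intersection problems}
In \cite{KW3}, Klein and Williams asked when a map of manifolds which avoids each
proper subfamily of a family of submanifolds, up to coherent homotopy, can be
made to avoid the whole family. They showed that in a range of dimensions the
answer is decided by $(j-1)!$ normal bordism classes, where $j$ is the number of
submanifolds. Our purpose is to give a simpler proof of this result.

Let $N$ be a compact connected smooth $n$-manifold, and let $Q_1,\dots,Q_j$ be
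pairwise disjoint closed smooth submanifolds of its interior, of dimensions
$q_1,\dots,q_j$. Write $J=\{1,\dots,j\}$ and $Q_J=\bigcup_i Q_i$. Let $\Delta$ be
the $(j-1)$-simplex with vertices $v_1,\dots,v_j$, and let $d_i\Delta$ be the
face opposite $v_i$. If a space $Y$ comes with subspaces $Y_1,\dots,Y_j$, then
$\ad(\Delta,Y)$ denotes the space of maps $\Delta\to Y$ carrying $d_i\Delta$
into $Y_i$ for each $i$. For $Y=N$ the subspaces are always the $N\setminus Q_i$.

Let $P$ be a closed smooth $p$-manifold. A \emph{multi-relative intersection
problem} is a map
\[
f\colon P\to \ad(\Delta,N),
\]
which we also write as a map $P\times\Delta\to N$. A \emph{solution} is a
homotopy from $f$ to a map into the subspace
$N\setminus Q_J\subset\ad(\Delta,N)$ of constant maps. Since $\Delta$ is
contractible, one exists precisely when $f$ can be deformed, through intersection
problems, until $f(P\times \Delta)$ misses $Q_J$.

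Let $E(P,Q_\bullet)$ be the homotopy pullback of
\[
P\times\Delta\times Q_1\times\dots\times Q_j\longrightarrow N^{j+1}
\longleftarrow N,
\]
formed from $f$, the inclusions and the diagonal. The tangent bundles pull back
to give a virtual bundle
\[
\xi=-\tau_P+\sum_{i\in J}(\tau_N-\tau_{Q_i})
\]
on this space. The bordism group $\Omega_k(E(P,Q_\bullet);\xi)$ is $\pi_k$ of the
Thom spectrum $E(P,Q_\bullet)^\xi$. Put
\[
r_i=n-q_i-2,\qquad \mu=\min_i r_i,\qquad \Sigma=\sum_i r_i .
\]

\begin{hypo}
As in \cite{KW3}, $r_i\ge 0$ for every $i\in J$.
\end{hypo}

\begin{bigthm}[Klein--Williams]\label{thm:A}
For $j\ge1$, each intersection problem $f$ determines a class
\[
\chi(f)\in\bigoplus_{(j-1)!}\Omega_{2j-2}(E(P,Q_\bullet);\xi).
\]
If $f$ has a solution, then $\chi(f)=0$. If $\chi(f)=0$ and
$p\le 1+\mu+\Sigma$, then $f$ has a solution.
\end{bigthm}

\begin{rem}
For $j=1$ this is the metastable intersection theory of Hatcher and Quinn
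\cite{HQ}, in the form given to it in \cite{KW1}.
\end{rem}

\subsection{The solution space}
The solutions form a space $\mathcal L(f)$, the homotopy fiber at $f$ of
\[
\map(P,N\setminus Q_J)\to\map(P,\ad(\Delta,N)).
\]
Our argument gives the second theorem of \cite{KW3} along with the first.

\begin{bigthm}[Klein--Williams]\label{thm:B}
A choice of solution determines, in the homotopy category, a
$(1-p+\mu+\Sigma)$-connected map
\[
\mathcal L(f)\to\prod_{(j-1)!}\Omega^{\infty+2j-1}E(P,Q_\bullet)^\xi .
\]
\end{bigthm}

\subsection{Collinear intersections}
Let $\nabla\subset\R^{j-1}$ be the space of tuples $t=(t_1,\dots,t_{j-1})$ of
distinct points of $(0,1)$. It is a disjoint union of $(j-1)!$ open simplices.
Throughout the paper we set $t_j=1$. Consider the map
\begin{equation}\label{eqn:collinear}
P\times\inte\Delta\times\nabla\to N^j,\qquad
(x,u,t)\mapsto\bigl(f(x,(1-t_i)v_j+t_iu)\bigr)_{i\in J},
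\end{equation}
and let $M(f)$ be the preimage of $\prod_i Q_i$. Thus $M(f)$ records the segments
in $\Delta$ issuing from $v_j$ whose images meet $Q_1,\dots,Q_{j-1}$ in some
order and end on $Q_j$.

\begin{bigadd}\label{add:C}
Suppose that \eqref{eqn:collinear} is smooth and transverse to $\prod_iQ_i$.
Then $M(f)$ is a closed manifold of dimension $p-2-\Sigma$. Its parts lying over
the $(j-1)!$ components of $\nabla$ represent the coordinates of $\chi(f)$.
\end{bigadd}

\begin{rem}
In \cite{KW3} a geometric description is sketched for $j=2$, and the general case
is postponed. Addendum \ref{add:C} concerns the class constructed below. We do not
compare its coordinates with those of the class constructed in \cite{KW3}. In the
range of Theorem \ref{thm:A} the two classes of course vanish together.
\end{rem}

\subsection{The method, and earlier work}
Most of the work in the proof of Klein and Williams goes into
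\cite[thm.~3.12]{KW3}, which measures the failure of a strongly cocartesian cube
to be cartesian. That result rests on the Taylor tower of the identity functor,
on the classification and delooping of its layers \cite{G3}, and on Johnson's
computation of their coefficients \cite{J}. It also needs a splitting of suspended
cubes, an estimate for a $(2j+1)$-cube, and an equivariant argument to pass to a
general base.

None of this is used here. We regard a map $\Delta\to N$ as the family of paths
traced out by the segments from $v_j$, and then make two dimension counts. The
first reduces the problem to a study of the set of paths which meet all of the
$Q_i$ and end on $Q_j$. The second shows that, in our range, it does no harm to
mark on such a path one meeting with each $Q_i$. The space of marked paths is
visibly a union of $(j-1)!$ iterated homotopy fiber products, one for each order
of the marks. Beyond textbook material we quote two results, Goodwillie's form of
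the Blakers--Massey connectivity estimate and Poincar\'e duality. Each is applied
once, and both are also needed in \cite{KW3}.

Several of the ideas have a history. Forming an Euler class and dualizing it is
the method of \cite{KW1} and \cite{KW3}. The first count, Lemma \ref{lem:faces},
is a version for submanifolds of \cite[lem.~2.7]{G2}; see also \cite{M2}. The
first nonvanishing homotopy group of an ad was found by Barratt and Whitehead
\cite{BW} and by Ellis and Steiner \cite{ES}. For wedges of spheres, invariants
indexed by the $(j-1)!$ orders occur in \cite{J} and in Koschorke's work on
higher Hopf invariants \cite{Ko}. Munson \cite{M1} combined these into a bordism
description whose connectivity comes from Johnson's theorem; it is the closest
precedent we know for $M(f)$. Collinear points are used to define knot invariants
in \cite{BCSS}.

\begin{out}
Section \ref{sec:language} fixes conventions and states the results we quote.
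Section \ref{sec:paths} introduces the spaces of paths and states the technical
result, Theorem \ref{thm:key}. In section \ref{sec:AB} we deduce from it
Theorems \ref{thm:A} and \ref{thm:B} and Addendum \ref{add:C}. Section
\ref{sec:key} contains the two counts which prove it.
\end{out}

\section{Language}\label{sec:language}

\subsection{Spaces}\label{subsec:spaces}
Spaces are compactly generated, and $I=[0,1]$. A map is \emph{$k$-connected} if
all of its homotopy fibers are $(k-1)$-connected. In particular, a $0$-connected
map is surjective on components. If a map of fibrations over a $p$-dimensional
complex is $k$-connected on fibers, then by obstruction theory it is
$(k-p)$-connected on spaces of sections.

For a closed subset $F$ of a space $Y$, let $Y|F$ denote the mapping cone of
$Y\setminus F\to Y$, based at the cone point. We use the following standard
facts.
\begin{enumerate}
\item[(a)] A finite union of open sets is weakly equivalent to the homotopy
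colimit of the diagram of their intersections. In particular $O|F\simeq Y|F$
for an open neighborhood $O$ of $F$.
\item[(b)] There is a natural weak equivalence
\[
(Y|F)\wedge(Y'|F')\to(Y\times Y')|(F\times F').
\]
\item[(c)] Closed sets $F'\subset F$ give a homotopy cofiber sequence
\[
(Y\setminus F')|(F\setminus F')\to Y|F\to Y|F'.
\]
\item[(d)] Let $F$ be the preimage, under a fibration from $Y$ to a manifold, of
a closed submanifold with normal bundle $\zeta$. Then $Y|F$ is weakly equivalent
to the Thom space $F^\zeta$.
\end{enumerate}
To see (d), use (a) to restrict to a tubular neighborhood. There the fibration is
fiber homotopy equivalent to one pulled back from the submanifold.

\subsection{Cubical diagrams}
Let $S$ be a nonempty finite set. An \emph{$S$-cube} $\mathcal X$ is a covariant
functor from the subsets of $S$ to spaces. It is \emph{$k$-cartesian},
respectively \emph{$k$-cocartesian}, when the map
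\[
\mathcal X(\emptyset)\to\holim_{T\ne\emptyset}\mathcal X(T),
\qquad\text{respectively}\qquad
\hocolim_{T\ne S}\mathcal X(T)\to\mathcal X(S),
\]
is $k$-connected. Its \emph{$T$-face} is its restriction to the subsets of $T$.

\begin{thm}[Goodwillie {\cite[thm.~2.5]{G2}}]\label{thm:BM}
Suppose that for every nonempty $T\subset S$ the $T$-face of $\mathcal X$ is
$\kappa(T)$-cocartesian, and that $\kappa(T')\le\kappa(T)$ whenever
$T'\subset T$. Then $\mathcal X$ is $k$-cartesian, where $k$ is the minimum of
\[
1-|S|+\sum_\alpha\kappa(T_\alpha)
\]
over the partitions $\{T_\alpha\}$ of $S$ into nonempty sets.
\end{thm}

\subsection{Poincar\'e duality}
Embed $P$ in $\R^m$ with normal bundle $\eta$, and let $S^\eta$ be the fiberwise
one-point compactification. Let $Y\to P$ be a bundle of well-pointed spaces
$Y_x$. A section of the bundle with fibers $\Omega^\infty\Sigma^\infty Y_x$ can be
smashed with $S^\eta$ to give a stable map $P^\eta\to(S^\eta\wedge_PY)/P$.
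Precompose this with the collapse map $S^m\to P^\eta$.

\begin{thm}[{\cite{Kl}, \cite[\S18.6, thm.~19.6.1]{MS}}]\label{thm:PD}
The resulting map from the space of sections to
$\Omega^{\infty+m}\Sigma^\infty\bigl((S^\eta\wedge_PY)/P\bigr)$ is a weak
equivalence.
\end{thm}

\subsection{General position}
Attaching an open collar to $\partial N$ changes none of the homotopy types in
\S\ref{sec:intro}. We do so, and from now on $N$ has no boundary. Its compactness
will not be needed.

Let $\gamma_z\colon I\to N$, $z\in D^k$, be a continuous family of paths with a
common initial point. A \emph{pattern} is a finite list of conditions of the form
$\gamma_z(s)\in Q_i$. Each condition has its own time $s$, which is either
\emph{free} or \emph{prescribed} as a smooth function of $z$. A point
$z\in\inte D^k$ \emph{displays} the pattern if the free times can be chosen so that
all the conditions hold and all the times are distinct points of $(0,1]$.
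A condition on $Q_i$ has \emph{cost} $r_i+2$ if its time is prescribed, and
$r_i+1$ if its time is free. The cost of a pattern is the sum of these numbers.

\begin{lem}\label{lem:GP}
Suppose given finitely many patterns, each of cost greater than $k$. After an
arbitrarily small homotopy of the family, fixing the initial point and the paths
indexed by $\partial D^k$, no point displays any of them.
\end{lem}

\begin{proof}
Put $Y=\inte D^k\times(0,\infty)$, and define $G\colon Y\to N$ by
$G(z,s)=\gamma_z(\min(s,1))$. Consider a pattern with $l$ conditions, $a$ of them
free. The tuples $((z,s_1),\dots,(z,s_l))$ in which the times are distinct, and
the prescribed times have their prescribed values, form a submanifold
$L\subset Y^l$ of dimension $k+a$. By the multijet transversality theorem
\cite[ch.~II, thm.~4.13]{GG}, for a residual set of smooth maps $G'\colon Y\to N$
the induced map $L\to N^l$ is transverse to the relevant product of the $Q_i$.
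The codimension of that product is the cost plus $a$, so $L$ misses it.

Choose $G'$ which works for all the patterns, and whose distance from $G$ is small
and tends to zero as $s\to0$ or $z\to\partial D^k$. Join $G$ to $G'$ by short
geodesics.
\end{proof}

\section{Spaces of paths}\label{sec:paths}

\subsection{Marked paths}
Put $N'=N\setminus(Q_1\cup\dots\cup Q_{j-1})$ and fix $y\in N'$. Let $W$ be the
space of paths $\gamma\colon I\to N$ with $\gamma(0)=y$. It has open subsets
\[
U_i=\{\gamma:\gamma(I)\cap Q_i=\emptyset\}\quad(i<j),\qquad
U_j=\{\gamma:\gamma(1)\notin Q_j\}.
\]
Using these as the distinguished subspaces of $W$, set
\[
H=\ad(\Delta,W),\qquad A=\bigcap_{i\in J}U_i,\qquad
B=W\setminus\bigcup_{i\in J}U_i .
\]
We view $A\subset H$ as the constant maps. The closed set $B$ consists of the
paths which meet every $Q_i$ and end on $Q_j$. Finally, put
\begin{align*}
X&=W\times\R^{j-1},\\
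Z&=\{(\gamma,t)\in W\times I^{j-1}:\gamma(t_i)\in Q_i\text{ for all }i\in J\}.
\end{align*}
Then $Z$, the space of \emph{marked paths}, is a closed subset of
$B\times I^{j-1}$. The $Q_i$ are disjoint and $y\in N'$, so the times
$0,t_1,\dots,t_j$ of a marked path are distinct. That is,
\begin{equation}\label{eqn:distinct}
Z\subset W\times\nabla .
\end{equation}

\subsection{The Euler map}
Let $C=W|B$, and let $C_0\subset C$ be the cone on $W\setminus B$. A point of $H$
is a map of pairs $(\Delta,\partial\Delta)\to(W,W\setminus B)$, and on mapping
cones it induces a based map $S^{j-1}\to C$. This gives a commutative square
\begin{equation}\label{eqn:square}
\begin{CD}
A @>>> H\\
@VVV @VVV\\
\Omega^{j-1}C_0 @>>> \Omega^{j-1}C
\end{CD}
\end{equation}
whose lower left corner has a preferred contraction. The equivalence
$S^{j-1}\simeq\R^{j-1}|I^{j-1}$ and \ref{subsec:spaces}(b) give a map
\begin{equation}\label{eqn:mark}
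C\wedge S^{j-1}\xrightarrow{\ \simeq\ }X|(B\times I^{j-1})\longrightarrow X|Z .
\end{equation}
Set $K=\Omega^{\infty+2j-2}\Sigma^\infty(X|Z)$. The \emph{Euler map} is the
composite
\[
e\colon H\to\Omega^{j-1}C\to\Omega^{\infty+j-1}\Sigma^\infty C\to K,
\]
in which the last arrow is induced by \eqref{eqn:mark}. By \eqref{eqn:square},
the restriction of $e$ to $A$ has a preferred null-homotopy.

\begin{thm}\label{thm:key}
The resulting map from $A$ to the homotopy fiber of $e\colon H\to K$ is
$(1+\mu+\Sigma)$-connected.
\end{thm}

We prove this in \S\ref{sec:key}.

\subsection{Moving the initial point}\label{subsec:moving}
As $y$ varies, all of the above spaces form fiber bundles over $N'$, and the maps
and the null-homotopy are locally trivial as well. Indeed, take a chart
$\R^n\subset N'$ centered at $y$. For $|w|<1$ choose diffeomorphisms $\phi_w$ of
$N$, supported in the chart and continuous in $w$, with $\phi_0=\mathrm{id}$ and
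$\phi_w(y)=w$. Then
\[
\gamma\mapsto\bigl(s\mapsto\phi_{(1-s)w}(\gamma(s))\bigr)
\]
is a homeomorphism from the paths starting at $y$ to those starting at $w$. It
preserves $\gamma(1)$ and the sets $\gamma^{-1}(Q_i)$ for $i<j$, and our
constructions depend on nothing else.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

Let $f$ be an intersection problem. Define
\[
g(x)=f(x,v_j),\qquad \tilde f(x,u)(s)=f(x,(1-s)v_j+su).
\]
For $i<j$ the face $d_i\Delta$ is convex and contains $v_j$. Hence $g$ maps $P$ to
$N'$, and the path $\tilde f(x,u)$ misses $Q_i$ when $u\in d_i\Delta$. When
$u\in d_j\Delta$ this path ends outside $Q_j$. So $\tilde f\in\Gamma(H)$, where
$\Gamma$ denotes the space of sections along $g$ of the bundle over $N'$ with the
indicated fiber.

\subsection{The Euler class}

\begin{prop}\label{prop:euler}
In the homotopy category there is a $(1-p+\mu+\Sigma)$-connected map from
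$\mathcal L(f)$ to the space of paths in $\Gamma(K)$ from $e\tilde f$ to the
basepoint.
\end{prop}

\begin{proof}
Let $\mathcal A\subset\mathcal H$ be the total spaces of the bundles over $N'$
with fibers $A\subset H$. Evaluation of paths at time $1$ gives compatible maps
\[
\mathcal A\to N\setminus Q_J,\qquad \mathcal H\to\ad(\Delta,N),
\]
and it takes $\tilde f$ to $f$. The first map is a homotopy equivalence, since
$\mathcal A$ is the space of all paths in $N'$ which end in $N\setminus Q_J$. So is
the second. For $\mathcal H$ is the space of maps from the simplex $v_0*\Delta$ to
$N$ which send $v_0*d_i\Delta$ into $N\setminus Q_i$ for $i<j$ and send
$d_j\Delta$ into $N\setminus Q_j$. Sliding $v_0$ to $v_j$ is a deformation
retraction of $v_0*\Delta$ onto $\Delta$ which preserves these faces.

Thus $\mathcal L(f)$ is equivalent to the homotopy fiber at $\tilde f$ of
$\map(P,\mathcal A)\to\map(P,\mathcal H)$. Both spaces fiber over $\map(P,N')$, so
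it is also equivalent to the homotopy fiber at $\tilde f$ of
$\Gamma(A)\to\Gamma(H)$. By Theorem \ref{thm:key}, the map from $\Gamma(A)$ to the
homotopy fiber of $\Gamma(H)\to\Gamma(K)$ is $(1-p+\mu+\Sigma)$-connected. It is a
map over $\Gamma(H)$, and we pass to homotopy fibers at $\tilde f$.
\end{proof}

\subsection{The Euler characteristic}

\begin{prop}\label{prop:dual}
There is a weak equivalence of based spaces
\[
\Gamma(K)\simeq\prod_{(j-1)!}\Omega^{\infty+2j-2}E(P,Q_\bullet)^\xi ,
\]
with factors indexed by the components of $\nabla$.
\end{prop}

\begin{proof}
Write $W_P$, $X_P$ and $Z_P$ for the total spaces of the bundles pulled back along
$g$. By Theorem \ref{thm:PD} and \ref{subsec:spaces}(b),
\[
\Gamma(K)\simeq\Omega^{\infty+m+2j-2}\Sigma^\infty
\bigl((\eta\times_PX_P)|Z_P\bigr),
\]
where $Z_P$ lies in the zero section. By \eqref{eqn:distinct} we may replace $X_P$
by its open subset $W_P\times\nabla$. The map
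\[
\pi\colon W_P\times\nabla\to P\times N^j,\qquad
(x,\gamma,t)\mapsto(x,\gamma(t_1),\dots,\gamma(t_j))
\]
is a fibration. Indeed, on each component of $\nabla$ a piecewise linear change
of parameter makes the distinct times $0,t_1,\dots,t_j$ constant, and evaluation
of paths at finitely many distinct times is a fibration. Moreover
$Z_P=\pi^{-1}(P\times\prod_iQ_i)$. Let $\nu$ be the normal bundle of $\prod_iQ_i$
in $N^j$. Applying \ref{subsec:spaces}(d) to the pullback of $\pi$ over
$\eta\times N^j$, we obtain
\[
(\eta\times_PX_P)|Z_P\simeq Z_P^{\eta\oplus\nu}.
\]

Shrinking paths to their initial points gives $W_P\times\nabla\simeq P\times\nabla$.
As $\pi$ is a fibration, it follows that $Z_P$ is the homotopy pullback of
\[
P\times\nabla\xrightarrow{(g,\dots,g)}N^j\longleftarrow\prod_iQ_i .
\]
In other words $Z_P\simeq\nabla\times E(P,Q_\bullet)$, compatibly with the
projections to $P$ and the $Q_i$. Under this equivalence
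$\eta\oplus\nu-\R^m$ corresponds to $\xi$. Since $\nabla$ has $(j-1)!$ components,
all contractible, the result follows.
\end{proof}

Define $\chi(f)$ to be the component of $e\tilde f$ in
\[
\pi_0\Gamma(K)\cong\bigoplus_{(j-1)!}\Omega_{2j-2}(E(P,Q_\bullet);\xi).
\]

\begin{proof}[Proof of Theorem \ref{thm:A}]
The space of paths in Proposition \ref{prop:euler} is nonempty exactly when
$\chi(f)=0$. This is certainly so if $\mathcal L(f)$ is nonempty. When
$p\le1+\mu+\Sigma$ the map of that proposition is $0$-connected, which gives the
converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A solution provides a path from $e\tilde f$ to the basepoint, and so identifies
the space of all such paths with $\Omega\Gamma(K)$. Now apply Propositions
\ref{prop:euler} and \ref{prop:dual}.
\end{proof}

\begin{proof}[Proof of Addendum \ref{add:C}]
The preimage of $Z_P$ under
$\tilde f\times\mathrm{id}\colon P\times\Delta\times\R^{j-1}\to X_P$ is closed in
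$P\times\Delta\times I^{j-1}$, hence compact. It lies over $\inte\Delta$ because
$\tilde f\in\Gamma(H)$, and over $\nabla$ by \eqref{eqn:distinct}. It therefore
equals $M(f)$, which is thus a closed manifold of dimension
$(p+2j-2)-(2j+\Sigma)$.

Identify $\eta$ with an open tubular neighborhood of $P$ in $\R^m$. The definitions
of $e$ and of the duality map express $\chi(f)$ as the stable class of
\[
S^{m+2j-2}\to(\eta\times\inte\Delta\times\nabla)|M(f)\to(\eta\times_PX_P)|Z_P ,
\]
where the first arrow is the collapse and the second is induced by
$\tilde f\times\mathrm{id}$. By transversality, the second arrow is the map of
Thom spaces $M(f)^{\eta\oplus\nu}\to Z_P^{\eta\oplus\nu}$. So $\chi(f)$ is the
Pontryagin--Thom class of $M(f)\to Z_P\simeq\nabla\times E(P,Q_\bullet)$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

Since $N\setminus Q_J$ is dense in $N'$, we may assume by \S\ref{subsec:moving}
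that $y\notin Q_J$. A path in $W$ then meets $Q_J$ only at positive times, and it
meets different $Q_i$ at different times.

\subsection{The first count}
For $T\subset J$ define open subsets of $W$ by
\[
V_T=\bigcap_{i\in J\setminus T}U_i,\qquad V'_T=V_T\cap\bigcup_{i\in T}U_i .
\]
Thus $V_\emptyset=A$ and $(V_J,V'_J)=(W,W\setminus B)$. By
\ref{subsec:spaces}(a), $V'_T$ is the homotopy colimit of the $V_S$ with
$S\subsetneq T$. Put
\begin{equation}\label{eqn:kappa}
\kappa(T)=|T|+\sum_{i\in T\cup\{j\}}r_i .
\end{equation}
Note that $r_j$ is counted whether or not $j$ belongs to $T$.

\begin{lem}\label{lem:faces}
For nonempty $T\subset J$, the pair $(V_T,V'_T)$ is $\kappa(T)$-connected.
\end{lem}

\begin{proof}
Let $z\mapsto\gamma_z$ be a map $(D^k,\partial D^k)\to(V_T,V'_T)$ with
$k\le\kappa(T)$. We must deform it into $V'_T$. Small homotopies remain in $V_T$,
because $V_T$ is open.

\emph{Case 1: $j\in T$.} Consider the pattern with a free condition on $Q_i$ for
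each $i\in T\setminus\{j\}$, together with the condition $\gamma_z(1)\in Q_j$. Its
cost is $\kappa(T)+1$. By Lemma \ref{lem:GP} we may assume that no point displays
it, and then every $\gamma_z$ lies in $V'_T$.

\emph{Case 2: $j\notin T$.} Consider the pattern with a free condition on $Q_i$ for
each $i\in T\cup\{j\}$. Again the cost is $\kappa(T)+1$, and we may assume that no
point displays it. Then the closed sets
\[
F_0=\partial D^k\cup\{z:\gamma_z\text{ meets }Q_j\},\qquad
F_1=\{z:\gamma_z\notin V'_T\}
\]
are disjoint. Choose a continuous $\rho\colon D^k\to I$ equal to $0$ on $F_0$ and to
$1$ on $F_1$, and shorten the paths by the homotopy
\[
\gamma_z^\lambda(s)=\gamma_z\bigl((1-\lambda\rho(z))s\bigr),\qquad\lambda\in I .
\]
Shortening preserves $U_i$ for $i<j$. The paths also remain in $U_j$, since those
which meet $Q_j$ do not move. So this is a homotopy in $V_T$ relative to
$\partial D^k$, and paths which begin in $V'_T$ stay there. The others, indexed by
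$F_1$, become constant and so end up in $V'_T$ too.
\end{proof}

\begin{prop}\label{prop:first}
The square \eqref{eqn:square} is $(1+\mu+\Sigma)$-cartesian.
\end{prop}

\begin{proof}
Define a $(J\cup\{0\})$-cube $\mathcal X$ of subspaces of $C$ by setting, for
$T\subset J$,
\[
\mathcal X(T)=V_T,\qquad
\mathcal X(T\cup\{0\})=
\begin{cases}C_0&\text{if }T\ne J,\\ C&\text{if }T=J.\end{cases}
\]
Put $r_0=0$ and use \eqref{eqn:kappa} to define $\kappa$ on all nonempty proper
subsets of $J\cup\{0\}$. Put $\kappa(J\cup\{0\})=\infty$. Then $\kappa$ is monotone.
We check that the faces are as cocartesian as Theorem \ref{thm:BM} requires.

For $T\subset J$ this is Lemma \ref{lem:faces}. The $\{0\}$-face $A\to C_0$ has the
same connectivity as the $\{j\}$-face $A\to V_{\{j\}}$, because $V_{\{j\}}$ is the
contractible space of paths in $N'$ starting at $y$; and
$\kappa(\{0\})=\kappa(\{j\})$. For the $(T\cup\{0\})$-face with $T\ne\emptyset$, the
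map to be examined is
\[
\hocolim(V_T\leftarrow V'_T\to C_0)\to\mathcal X(T\cup\{0\}).
\]
When $T=J$ this is a weak equivalence. Otherwise its target is contractible, and
its source is $\kappa(T)$-connected by Lemma \ref{lem:faces}. So the map has
connectivity $\kappa(T)+1=\kappa(T\cup\{0\})$.

A partition of $J\cup\{0\}$ into $b\ge2$ sets has
\[
\sum_\alpha\kappa(T_\alpha)=(j+1)+\Sigma+(b-1)r_j\ \ge\ (j+1)+\Sigma+\mu .
\]
By Theorem \ref{thm:BM}, $\mathcal X$ is $(1+\mu+\Sigma)$-cartesian. Forming the
homotopy limits over the nonempty subsets of $J$ first, we see that the same is
true of the square
\[
\begin{CD}
A @>>> H\\
@VVV @VVV\\
C_0 @>>> \map\bigl((\Delta,\partial\Delta),(C,C_0)\bigr).
\end{CD}
\]
The contraction of $C_0$ extends a map $(\Delta,\partial\Delta)\to(C,C_0)$ over the
cone on $\partial\Delta$. This defines a termwise weak equivalence from the last
square to \eqref{eqn:square}.
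\end{proof}

\subsection{The second count}

\begin{prop}\label{prop:second}
The map \eqref{eqn:mark} induces a $(2j+\mu+\Sigma)$-connected map of suspension
spectra.
\end{prop}

\begin{proof}
Let $\bar Z$ be the set of $(\gamma,t)\in B\times I^{j-1}$ such that $t_i$ lies in
the convex hull of $\gamma^{-1}(Q_i)$ for each $i<j$. It is closed, and
$Z\subset\bar Z\subset B\times I^{j-1}$. We examine in turn the two maps
\[
X|(B\times I^{j-1})\to X|\bar Z\to X|Z .
\]

The first is a weak equivalence. To see this, write $X\setminus\bar Z$ as the union
of $U_j\times\R^{j-1}$ and the open sets
\begin{align*}
O_i^-&=\{(\gamma,t):t_i<s\text{ for all }s\in\gamma^{-1}(Q_i)\},\\
O_i^+&=\{(\gamma,t):t_i>s\text{ for all }s\in\gamma^{-1}(Q_i)\},
\end{align*}
for $i<j$. Likewise $X\setminus(B\times I^{j-1})$ is the union of
$U_j\times\R^{j-1}$ and the smaller open sets
\[
\{\gamma\in U_i\text{ or }t_i<0\}\subset O_i^-,\qquad
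\{\gamma\in U_i\text{ or }t_i>1\}\subset O_i^+ .
\]
Take an intersection of members of the first cover, and the corresponding
intersection for the second. If both $O_i^-$ and $O_i^+$ occur, then in either
intersection they impose just the condition $\gamma\in U_i$. If only $O_i^-$ occurs,
move $t_i$ linearly to $\min(t_i,-1)$. If only $O_i^+$ occurs, move it to
$\max(t_i,2)$. This homotopy preserves both intersections and carries the larger
into the smaller. The inclusion between them is thus a homotopy equivalence, and
\ref{subsec:spaces}(a) applies.

For the second map it suffices, by \ref{subsec:spaces}(c), to show that the pair
$(X\setminus Z,X\setminus\bar Z)$ is $(2j+\mu+\Sigma-1)$-connected. Let
$z\mapsto(\gamma_z,t(z))$ map $(D^k,\partial D^k)$ to this pair, with
$k<2j+\mu+\Sigma$. Both members of the pair are open in $X$, so small homotopies are
permitted. In particular we may assume that $t(z)$ is smooth.

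For each nonempty $S\subset J\setminus\{j\}$, consider the pattern with two free
conditions on $Q_i$ for $i\in S$, and the prescribed condition
$\gamma_z(t_i(z))\in Q_i$ for $i\in J\setminus S$. Its cost is
\[
\sum_{i\in S}(2r_i+2)+\sum_{i\in J\setminus S}(r_i+2)
=2j+\Sigma+\sum_{i\in S}r_i\ >\ k .
\]
By Lemma \ref{lem:GP} we may assume that none of these patterns is displayed.
Suppose that $(\gamma_z,t(z))\in\bar Z\setminus Z$ for some $z$. Then the set
$S=\{i:\gamma_z(t_i(z))\notin Q_i\}$ is nonempty and does not contain $j$. For
$i\in S$ the path $\gamma_z$ meets $Q_i$ both before and after the time $t_i(z)$. So
$z$ displays the pattern belonging to $S$, a contradiction. Hence the whole disk
now maps to $X\setminus\bar Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
By Lemma \ref{lem:faces} with $T=J$, the space $C$ is $(j+\Sigma)$-connected. The
Freudenthal theorem shows that
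\[
\Omega^{j-1}C\to\Omega^{\infty+j-1}\Sigma^\infty C
\]
is $(2+j+2\Sigma)$-connected. By Proposition \ref{prop:second}, the map
$\Omega^{\infty+j-1}\Sigma^\infty C\to K$ has connectivity
\[
(2j+\mu+\Sigma)-(2j-2)=2+\mu+\Sigma .
\]
Since $\mu\le\Sigma$, the composite $\Omega^{j-1}C\to K$ is
$(2+\mu+\Sigma)$-connected. Consequently the map from the homotopy fiber of
$H\to\Omega^{j-1}C$ to that of $e$ is $(1+\mu+\Sigma)$-connected. By Proposition
\ref{prop:first}, so is the map from $A$ to the first of these homotopy fibers.
\end{proof}

\end{document}
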